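\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}
\numberwithin{table}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}

\title{Birth of stable and minimising branches of relative equilibria of the $N$-vortex problem on the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the relative equilibria (RE) of $N$ identical vortices on the sphere which minimise the Hamiltonian at fixed momentum. A conformal change of variables shows, for every $N$, that the axis of a slowly rotating minimiser is selected by the second moment tensor of the ground state. For each $4\leq N\leq 12$ we determine the minimising branch born at the known or conjectured ground state, and prove that it is orbitally stable down to zero momentum. This proves conjectures of Constantineau, Garc\'ia-Azpeitia, Garc\'ia-Naranjo and Lessard, with a correction for $N=11$. Minimality is global for $N=4,5,6,8,12$. For $N=7,9,10,11$ it is local, and global if the conjectured ground state is the only one. We also prove the stability of the degenerate pentagonal bipyramid, and find the global minimisers for every momentum when $N=4$, and near total collision when $N\leq 9$.
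\end{abstract}

\noindent{\em Keywords:} $N$-vortex problem, relative equilibrium, stability, Fekete points.\\
{\em 2020 MSC:} 70K42, 76B47, 37J20, 31C20.

\section{Introduction}

The motion of $N\geq3$ identical point vortices on the unit sphere is a Hamiltonian system on the space $M$ of $N$-tuples $v=(v_1,\dots,v_N)$ of distinct points of $S^2$. Its Hamiltonian and momentum map are
\[
H(v)=-\sum_{i<j}\ln\|v_i-v_j\|^2,\qquad \Phi(v)=v_1+\dots+v_N .
\]
The global minimisers of $H$, called ground states or Fekete points, are the subject of Smale's seventh problem. They are known for $N=4,6,12$ (see \cite{CK}), for $N=5$ \cite{DLT}, and, since the recent work of Kryvonos, Liehr and Taylor \cite{KLT}, for $N=8$. For $N=7,9,10,11$ there are recent proofs for the Coulomb energy (see \cite{XWX} and its references), but we know of none for $H$.

Ground states have zero momentum. The minimisers of $H$ at non-zero momentum are relative equilibria (RE), that is, configurations which rotate rigidly. Many symmetric RE were found by Lim, Montaldi and Roberts \cite{LMR01}, and the stability of those with a single ring is well understood \cite{LMR11}. Constantineau, Garc\'ia-Azpeitia, Garc\'ia-Naranjo and Lessard \cite{CGGL} treated several rings with computer-assisted proofs. They showed that the conjectured ground states for $8\leq N\leq 11$ are non-degenerate local minima, and validated the stability of segments of branches of RE for $5\leq N\leq12$.

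For branches with several rings these segments stop short of the equilibrium, because two eigenvalues of the relevant Hessian tend to zero with the momentum. It is conjectured in \cite[Section 6.2]{CGGL} that the branches are nevertheless born stable, and that they minimise $H$ when the momentum is small. The stability of the equilibrium for $N=7$, which is degenerate, is also left open there.

\begin{table}[h]
\centering\small
\begin{tabular}{|r|l|l|c|c|}
\hline
$N$ & Equilibrium $a$ & Rotation axis at birth & Type & \cite{CGGL}\\ \hline
4 & tetrahedron & a vortex at the North pole & $(1,3,1)$ & 0\\
5 & triangular bipyramid & a vortex of the triangle at the North pole & $(2,2,1)$ & 0.18\\
6 & octahedron & 3-fold axis & $(2,3,0)$ & 0.32\\
7 & pentagonal bipyramid & 5-fold axis & $(1,5,2)$ & 0\\
8 & square antiprism & 4-fold axis & $(2,4,0)$ & 0.31\\
9 & triaugmented prism & 3-fold axis & $(3,3,0)$ & 0.45\\
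10 & bicapped square antiprism & in a mirror, normal to the 4-fold axis & one mirror & 2.39\\
11 & see section \ref{ss:known} & 2-fold axis, a vortex at the \emph{South} pole & $(5,2,1)$ & 0.74\\
12 & icosahedron & 3-fold axis & $(4,3,0)$ & 1.31\\ \hline
\end{tabular}
\caption{The minimising branches for small momentum $\mu e_3$, $\mu>0$. Type $(r,m,p)$ means $r$ horizontal regular $m$-gons and $p$ vortices at the poles. The last column is the momentum from which a stable branch is established in \cite{CGGL}.}
\label{tab}
\end{table}

\subsection{Contributions}

\subsubsection*{Existence.}
A M\"obius transformation removes exactly the first-order effect of the rotation (Lemma \ref{l:boost}). It follows, for every $N$ and with no non-degeneracy hypothesis, that slowly rotating minimisers align with the least eigenvalue of $T(v)=\sum v_jv_j^T$ (Theorem \ref{th:all}). Near a non-degenerate equilibrium at which $T$ has simple spectrum there are exactly six branches of RE (Corollary \ref{c:six}), whereas \cite[Theorem 3.2]{CGGL}, which allows arbitrary strengths, gives at least two.

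The conformal covariance of $H$ is classical. The reduction to a function on a sphere, and the use of its lowest anisotropic term, go back to Montaldi \cite{Mon} and Montaldi and Roberts \cite{MR}; see also \cite[Section 3.3]{LMR01} and \cite[Section 3.1]{CGGL}. Our contribution is to compute that term, which is what decides stability.

\subsubsection*{Stability and minimality.}
Our main result is Theorem \ref{th:main}. For every $4\leq N\leq12$, the branch in Table \ref{tab} is orbitally stable for all small $\mu>0$ and is the only minimiser near $a$ up to symmetry. It is the only global minimiser whenever $a$ is the only ground state. Three cases deserve mention.
\begin{itemize}
\item For $N=7$ we first show that $H$ has a strict quartic minimum at the pentagonal bipyramid, which is therefore stable (Theorem \ref{th:seven}). The analogous planar question is that of the Thomson heptagon \cite{CS,KY}.
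\item For $N=10$ the axis is decided only at eighth order. The branch has no rotational symmetry, as predicted in \cite{CGGL}, but it does have a plane of symmetry.
\item For $N=11$ the branch of \cite{CGGL}, which has a vortex at the North pole, is born stable but is not the minimiser for small $\mu>0$.
\end{itemize}

\subsubsection*{Larger momentum.}
For $N=4$ we find the global minimisers for all momenta (Theorem \ref{th:four}), confirming the numerical picture in \cite[Figure 7]{LMR01}. Near total collision, the minimisers for $N\leq9$ follow from the recent solution of the planar problem \cite{JXY}. This proves the conjectures of \cite[Section 6.3]{CGGL} for $N=4,5,7,8,9$ and disproves the one for $N=6$ (Theorem \ref{th:collision}).

We do not determine the ground states for $N=7,9,10,11$, nor the minimisers at intermediate momentum for $N\geq5$. The interval of momenta in Theorem \ref{th:main} is not quantified, so we do not claim that it reaches the segments validated in \cite{CGGL}.

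\subsection{Structure of the paper}
Section \ref{s:prelim} collects definitions and the known results that we use. Section \ref{s:exist} contains the results valid for all $N$. The main theorem is stated and proved in section \ref{s:stable}, and section \ref{s:large} deals with larger momentum. An appendix contains the coefficients needed for $N=10$.

\section{Preliminaries}\label{s:prelim}

\subsection{Relative equilibria and stability}\label{ss:RE}
The equations of motion are $\dot v_j=-v_j\times\nabla_{v_j}H$. A configuration $v$ rotates rigidly about $e_3$ with angular velocity $\omega$ if and only if it is a critical point of
\[
H_\omega:=H-\omega\Phi_3 .
\]
We then call $(v,\omega)$ a RE. If $\omega\neq0$ then $\Phi(v)$ is vertical \cite[Section 2.2]{CGGL}. We write $SO(2)\subset O(2)$ for the stabilisers of $e_3$ in $SO(3)$ and $O(3)$. Two configurations are \emph{equivalent} if they differ by $O(2)$ and a relabelling. A \emph{minimiser at momentum} $\mu$ is a minimiser of $H$ on $\Phi^{-1}(\mu e_3)$. It exists for $0\leq \mu<N$, since $H\to+\infty$ at collisions.

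We use two elementary facts. First, if $v$ minimises $H_\omega$ on a set, then it minimises $H$ on the part of that set where $\Phi=\Phi(v)$, and any other minimiser of $H$ there also minimises $H_\omega$. Second, if $\mu\neq0$ and $SO(2).v$ is a strict local minimum of $H$ on $\Phi^{-1}(\mu e_3)$, then the RE is orbitally stable in $M$. Indeed, $(H-H(v))^2+\|\Phi-\mu e_3\|^2$ is a Lyapunov function for the orbit.

\subsection{The equilibria in Table \ref{tab}}\label{ss:known}
An equilibrium $a$ is \emph{non-degenerate} if the kernel of $d^2H(a)$ is the tangent space to $SO(3).a$. We take the following from the literature.
\begin{enumerate}
\item[(K1)] For $N\neq7$ the configuration $a$ is a non-degenerate local minimum of $H$ \cite[Section 6.1 and Theorem 6.1]{CGGL}.
\item[(K2)] For $N=4,5,6,8,12$ it is the only ground state, up to $O(3)$ and relabelling \cite{CK,DLT,KLT}.
\end{enumerate}
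These results are computer-assisted for $8\leq N\leq11$.

The positions are those of \cite[Section 6.1]{CGGL}. For $N=8$ there are two staggered squares at heights $\pm h$, with $h^2=(2\sqrt{58}-13)/7$. For $N=9$ there are two aligned triangles at heights $\pm h$, with $h^2\approx0.49437$, and a staggered one on the equator. For $N=10$ there are the two poles and two staggered squares at heights $\pm h$, with $h^2=(2\sqrt{106}-19)/9$. For $N=11$ the configuration consists of $e_3$, five points which to the digits shown are
\begin{gather*}
(0.41462,\,0.74845,\,0.51761),\quad(-0.98489,\,-0.00960,\,0.17292),\quad(0.51420,\,-0.84006,\,0.17292),\\
(0.40203,\,0.72572,\,-0.55830),\quad(0.51880,\,-0.28740,\,-0.80514),
\end{gather*}
and their images under the half-turn about $e_3$.

Throughout we put $\kappa:=N-1$. If two vortices are at the poles and the others are written as $(\sech\rho_k\cos\theta_k,\sech\rho_k\sin\theta_k,\tanh\rho_k)$, then
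\begin{equation}\label{eq:merc}
H=\text{const}-\sum_{j<k}\ln\big(\cosh(\rho_j-\rho_k)-\cos(\theta_j-\theta_k)\big)+\kappa\sum_k\ln\cosh\rho_k .
\end{equation}

\section{Existence of branches of relative equilibria}\label{s:exist}

\subsection{A conformal change of variables}
For $|b|<1$ consider the M\"obius transformation of the sphere
\[
B_{be_3}(p)=\frac{\big(\sqrt{1-b^2}\,p_1,\ \sqrt{1-b^2}\,p_2,\ p_3+b\big)}{1+bp_3}.
\]
Conjugating by rotations defines $B_\beta$ for every $\beta\in\R^3$ with $\|\beta\|<1$, and we let it act on all vortices at once. A direct calculation gives
\[
\|B_\beta p-B_\beta q\|^2=\frac{(1-\|\beta\|^2)\,\|p-q\|^2}{(1+\beta\cdot p)(1+\beta\cdot q)},
\]
and therefore
\begin{equation}\label{eq:cov}
H(B_\beta x)=H(x)+\kappa\sum_j\ln(1+\beta\cdot x_j)-\frac{N\kappa}2\ln(1-\|\beta\|^2).
\end{equation}
Define
\[
U(y):=\ln(1+y)-\frac y{1+y}=\sum_{k\geq2}(-1)^k\frac{k-1}k\,y^k,\qquad
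F(x,\beta):=H(x)+\kappa\sum_jU(\beta\cdot x_j).
\]

\begin{lemma}\label{l:boost}
If $\omega=\kappa b/(1-b^2)$ then $H_\omega(B_{be_3}x)=F(x,be_3)+c(b)$ for all $x\in M$, where
$c(b)=-\frac{N\kappa}{2}\ln(1-b^2)-Nb\omega$.
\end{lemma}
\begin{proof}
Combine \eqref{eq:cov} with $\Phi_3(B_{be_3}x)=Nb+(1-b^2)\sum_j\frac{e_3\cdot x_j}{1+b\,e_3\cdot x_j}$.
\end{proof}

From now on $b$ and $\omega$ are related as in the lemma.

\begin{theorem}\label{th:all}
Let $N\geq3$, and let $\tau$ be the least eigenvalue of $T(a)$ over all ground states $a$.
\begin{enumerate}
\item[(i)] Every RE satisfies $\kappa\,\Phi_3(v)=\omega\,(N-T_{33}(v))$. In particular, $\omega$ and $\Phi_3(v)$ have the same sign.
\item[(ii)] As $\omega\to0$ we have $\min H_\omega=\min H-\frac{N-\tau}{2\kappa}\,\omega^2+o(\omega^2)$, and every limit point of minimisers of $H_\omega$ is a ground state with $T_{33}=\tau$.
\end{enumerate}
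\end{theorem}
\begin{proof}
(i) Keeping $\omega$ fixed, differentiate $H_\omega(B_{te_3}v)$ at $t=0$ using \eqref{eq:cov}. We have $T_{33}<N$ because at most two vortices lie at the poles.

(ii) Uniformly on $M$ we have $F(x,be_3)=H(x)+\frac\kappa2b^2T_{33}(x)+O(b^3)$. Comparison with a ground state having $T_{33}=\tau$ shows that a minimiser $x_b$ satisfies $H(x_b)\leq\min H+O(b^2)$ and $T_{33}(x_b)\leq\tau+O(b)$. So its limit points are ground states with $T_{33}=\tau$. The expansion follows from $c(b)=-\frac{N\kappa}2b^2+O(b^4)$.
\end{proof}

Item (i) shows that there is no RE with $\omega\neq0$ and zero momentum, which answers the question raised at the end of \cite[Section 4]{CGGL}.

\subsection{Reduction to a function on the sphere}\label{ss:red}
Let $a$ be an equilibrium and $\Gamma\subset O(3)$ its symmetry group. Composing each element with the appropriate relabelling, $\Gamma$ acts on $M$ and fixes $a$. A \emph{slice} is a small $\Gamma$-invariant analytic ball $\cS\ni a$ of codimension 3 which is transversal to $SO(3).a$. Unless another slice is specified, we take it orthogonal to the orbit at $a$.

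For small $b$, every point of a fixed $SO(3)$-invariant neighbourhood $\cU$ of $a$ is uniquely of the form $v=B_{be_3}(g.x)$ with $g\in SO(3)$ and $x\in\cS$. Put $n=g^{-1}e_3$. Then $(x,n)\in\cS\times S^2$ labels the $SO(2)$-orbit of $v$, and Lemma \ref{l:boost} gives
\begin{equation}\label{eq:coords}
H_\omega(v)=F(x,bn)+c(b).
\end{equation}
Points of $\cS\times S^2$ in the same $\Gamma$-orbit give equivalent configurations, and the stabiliser of $(x,n)$ gives the symmetries of $v$.

Let $L$ be the Hessian of $H|_\cS$ at $a$. Let $S_k(\beta):=\sum_j(\beta\cdot a_j)^k$, and let $g_k$ be the gradient at $a$ of the restriction to $\cS$ of the part of $F$ of degree $k$ in $\beta$. Note that $S_2(\beta)=\beta^TT(a)\beta$.

\begin{proposition}\label{p:W}
Let $a$ be non-degenerate. For small $\beta$, the function $F(\cdot,\beta)$ has a unique critical point $x(\beta)=a+O(\|\beta\|^2)$ in $\cS$. The function $W(\beta):=F(x(\beta),\beta)-H(a)$ is analytic and $\Gamma$-invariant, and
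\begin{equation}\label{eq:W}
W=\kappa\big(\tfrac12S_2-\tfrac23S_3+\tfrac34S_4\big)-\tfrac12\langle g_2,L^{-1}g_2\rangle+O(\|\beta\|^5).
\end{equation}
For small $\omega>0$, the $SO(2)$-orbits of RE in $\cU$ correspond to the critical points of $n\mapsto W(bn)$. If $a$ is a local minimum of $H$, the correspondence preserves minimisers and non-degenerate local minima.
\end{proposition}
\begin{proof}
Since $L$ is invertible and $F-H=O(\|\beta\|^2)$, the implicit function theorem gives $x(\beta)=a-L^{-1}g_2+O(\|\beta\|^3)$. It is $\Gamma$-equivariant by uniqueness. Substitution gives \eqref{eq:W}, and the correspondence follows from \eqref{eq:coords}. If $L$ is positive definite, then $x(\beta)$ is the non-degenerate minimiser of $F(\cdot,\beta)$ on $\cS$.
\end{proof}

\begin{corollary}\label{c:six}
Let $a$ be a non-degenerate equilibrium. If $T(a)$ has simple spectrum, then for small $\omega>0$ there are exactly six $SO(2)$-orbits of RE in $\cU$, one for each unit eigenvector. If $a$ is a local minimum of $H$ and the least eigenvalue of $T(a)$ is simple, its two unit eigenvectors give two orbitally stable branches.
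\end{corollary}
\begin{proof}
The function $b^{-2}W(bn)=\frac\kappa2n^TT(a)n+O(b)$ is analytic in $(b,n)$. Unit eigenvectors with simple eigenvalue are non-degenerate critical points of $n^TT(a)n$, and they are minima for the least eigenvalue.
\end{proof}

\section{Stable RE arising from the equilibria in Table \ref{tab}}\label{s:stable}

\begin{theorem}\label{th:main}
Let $4\leq N\leq12$ and let $a$ be the equilibrium in Table \ref{tab}. There exist $\mu_0>0$, a neighbourhood $\cU$ of $SO(3).a$ and an analytic branch of RE $(v(\mu),\omega(\mu))$, $0\leq\mu<\mu_0$, with $v(0)\in SO(3).a$ and $\Phi(v(\mu))=\mu e_3$, such that the following hold for $0<\mu<\mu_0$.
\begin{enumerate}
\item[(i)] The position of $v(0)$ and the symmetry of $v(\mu)$ are those in Table \ref{tab}.
\item[(ii)] The configuration $v(\mu)$ is a non-degenerate local minimum of $H_{\omega(\mu)}$ modulo $SO(2)$. In particular it is orbitally stable.
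\item[(iii)] Up to equivalence, $v(\mu)$ is the only minimiser of $H$ on $\cU\cap\Phi^{-1}(\mu e_3)$.
\item[(iv)] If $a$ is the only ground state up to $O(3)$ and relabelling, then, up to equivalence, $v(\mu)$ is the only minimiser of $H$ on all of $\Phi^{-1}(\mu e_3)$. This is the case for $N=4,5,6,8,12$.
\end{enumerate}
\end{theorem}

Some hypothesis on the ground state is necessary in (iv). If $a$ is not a ground state, then applying $B_\beta$ to a ground state gives a configuration with less energy than $v(\mu)$ at each small momentum.

We shall prove the following claim for each $N$:
\begin{quote}
$(*)$ For small $b>0$, the minimisers of $F(x,bn)$ on $\cS\times S^2$ are non-degenerate and form the $\Gamma$-orbit of a point $(x_b,n_b)$. This point is analytic in $b$ up to $b=0$, and its limit $(a,n_0)$ and its stabiliser are as described in Table \ref{tab}.
\end{quote}

\begin{proof}[Proof of Theorem \ref{th:main} from $(*)$]
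By \eqref{eq:coords} we obtain an analytic branch of non-degenerate minimisers of $H_\omega$ on $\cU$, unique up to equivalence. By Theorem \ref{th:all}(i) its momentum is $\mu=(N-n_0^TT(a)n_0)\,b+O(b^2)$, so it may be parametrised by $\mu$. Items (i)--(iii) now follow from section \ref{ss:RE}. Under the hypothesis of (iv), Theorem \ref{th:all}(ii) shows that for small $\omega$ every minimiser of $H_\omega$ on $M$ is equivalent to a point of $\cU$. This gives (iv), whose last assertion is (K2).
\end{proof}

For $N\neq7$, Proposition \ref{p:W} and (K1) reduce $(*)$ to the study of $W(bn)$. Suppose that
\begin{equation}\label{eq:lead}
W(bn)=w(b)+b^k\big(W^*(n)+O(b)\big),
\end{equation}
where the minimisers of $W^*$ on $S^2$ are non-degenerate and form one $\Gamma$-orbit. Then $(*)$ follows from the implicit function theorem, whose uniqueness statement shows that stabilisers are preserved.

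\subsection*{$N=8,9$}
The matrix $T(a)$ has trace $N$ and is scalar on the horizontal plane. For $N=8$ we have $T_{33}=8h^2\approx2.550<8/3$, and for $N=9$ we have $T_{33}=6h^2\approx2.966<3$. So \eqref{eq:lead} holds with $k=2$. The minimisers of $W^*$ are $\pm e_3$, which $\Gamma$ exchanges.

\subsection*{$N=11$}
The coordinates in section \ref{ss:known} show that $T(a)$ has eigenvalues $3.575$, $3.640$ and $3.784$, the first with eigenvector $e_3$. By Corollary \ref{c:six} and the half-turn symmetry, $\pm e_3$ are non-degenerate local minima of $W(bn)$. They are the only candidates for the minimum, and both give stable branches. The same coordinates give $S_3(e_3)\approx-0.094$, so that
\[
W(be_3)-W(-be_3)=-\tfrac43\kappa\,S_3(e_3)\,b^3+O(b^4)>0 .
\]
Hence $n_b=-e_3$, and the polar vortex of the minimiser is at the South pole.

\subsection*{$N=4,5$}
For $N=4$, put the vortices at the points $(\pm1,\pm1,\pm1)/\sqrt3$ with an even number of minus signs. Then $S_2$ is isotropic and $S_3(n)=\frac8{\sqrt3}n_1n_2n_3$. So \eqref{eq:lead} holds with $k=3$, and the minimisers of $W^*=-2S_3$ are the four vortices.

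For $N=5$ we have $S_2(n)=\frac32+\frac12n_3^2$, so the minimisers lie near the equator. There, at fixed longitude $\varphi$, the function $W(bn)$ is even and strictly convex in $n_3$. Thus they lie on the equator. Measuring $\varphi$ from a vortex, on the equator $W=3b^2-2b^3\cos3\varphi+O(b^4)$. The minimisers are therefore the three vortices of the triangle, and they are non-degenerate.

\subsection*{$N=6$}
With the vortices at $\pm e_i$, the form $S_2$ is isotropic, $S_3=0$ and $S_4=2\sum\beta_i^4$. The quartic $\langle g_2,L^{-1}g_2\rangle$ is $\Gamma$-invariant and non-negative. It vanishes at $\beta=e_3$, since every vortex is then a critical point of $(\beta\cdot p)^2$. Hence it equals $\gamma\,(\|\beta\|^4-\sum\beta_i^4)$ for some $\gamma\geq0$. By \eqref{eq:W}, we have \eqref{eq:lead} with $k=4$ and $W^*=\frac12(3\kappa+\gamma)\sum n_i^4$. Its minimisers are the eight points on the 3-fold axes, and they are non-degenerate.

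\subsection*{$N=7$}

\begin{theorem}\label{th:seven}
The orbit of the pentagonal bipyramid $a$ is a strict local minimum of $H$. Near it,
$H(v)-H(a)\geq\gamma\operatorname{dist}(v,SO(3).a)^4$ for some $\gamma>0$. In particular $a$ is stable modulo $SO(3)$.
\end{theorem}
\begin{proof}
Let $\alpha=2\pi/5$. We use the slice formed by the configurations $B_\eta x'$, where $\eta$ is horizontal and $x'$ has two vortices at the poles and five with coordinates $\rho_k$ and $\theta_k=k\alpha+t_k$, $\sum t_k=0$. Let $\Phi_\perp$ be the horizontal part of $\Phi(x')$. By \eqref{eq:cov}, the variable $\eta$ contributes $6\,\eta\cdot\Phi_\perp+\frac{27}2\|\eta\|^2$ to leading order. The minimum of this expression is $-\frac23\|\Phi_\perp\|^2$.

By \eqref{eq:merc}, on Fourier modes of frequency $\pm l$ the quadratic part of $H(x')$ is
\[
\tfrac12\,l(5-l)\sum t_k^2+\tfrac12\big(6-l(5-l)\big)\sum\rho_k^2 .
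\]
To first order $\Phi_\perp$ involves only the modes $l=\pm1$ of $t_k$. For such a mode of amplitude $t$, elimination of $\eta$ leaves $(5-\frac{25}6)|t|^2$. Hence the Hessian on the slice is positive semi-definite, and its kernel consists of the modes
\[
\rho_k=\eps\cos(2k\alpha+\varphi).
\]
Put $\xi=\eps e^{i\varphi}$ and denote the remaining coordinates by $y$. Minimising over $y$ gives $y(\xi)=O(\eps^2)$ and a reduced function $\hat h(\xi)=H(\xi,y(\xi))-H(a)$.

We compute $\hat h$ to order four. Since \eqref{eq:merc} is even in $\rho$, the only cubic terms $\xi^2y$ involve $\eta$ and the modes $t_k=\eps^2\im\big(te^{i(4k\alpha+2\varphi)}\big)$, $t\in\mathbb C$. Let $c_m=\cos m\alpha$ for $m=1,2$, so that $\sum c_m=\sum c_m^3=-\frac12$ and $\sum c_m^2=\frac34$. For $d=\rho_{k+m}-\rho_k$, the sums of $d^2$ and $d^4$ over $k$ are $10\eps^2(1-c_m^2)$ and $30\eps^4(1-c_m^2)^2$. Expanding \eqref{eq:merc}, the coefficient of $\eps^4$ in $H(x')$ is
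\[
\sum_{m=1}^2(1+c_m)^2\Big(\frac{15}4-\frac54(1-c_m)-10\,c_m\re t\Big)-\frac{15}{16}+5|t|^2=\frac{65}{16}-5\re t+5|t|^2 .
\]
As a complex number, $\Phi_\perp=\sum\sech\rho_k\,e^{i\theta_k}=\frac52(t-\frac14)e^{2i\varphi}\eps^2+O(\eps^3)$. After elimination of $\eta$, the coefficient of $\eps^4$ in $H$ is therefore
\[
\frac{65}{16}-5\re t+5|t|^2-\frac{25}6\Big|t-\frac14\Big|^2=\frac56\Big|t-\frac74\Big|^2+\frac54 .
\]
Thus $\hat h(\xi)=\frac54|\xi|^4+O(|\xi|^5)$. Since $H-H(a)-\hat h(\xi)$ is at least a positive multiple of $\|y-y(\xi)\|^2$, the estimate follows. Stability follows because $H$ is conserved.
\end{proof}

We now prove $(*)$. We have $T(a)=\operatorname{diag}(\frac52,\frac52,2)$, and $a$ is the only minimiser of $H$ on the slice. As in Theorem \ref{th:all}(ii), the minimisers of $F(x,bn)$ therefore tend to $(a,\pm e_3)$. These two points are exchanged by $\Gamma$, so we work near $(a,e_3)$ with coordinates $\nu=(n_1,n_2)$. Minimising $F$ over $y$ gives
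\[
H(a)+\hat h(\xi)+3b^2\,\Psi_b(\xi,\nu),\qquad \Psi_b=n^TT(\xi,y(\xi))\,n+O(b),
\]
where $\Psi_b$ is analytic in $(b,\xi,\nu)$ and $\Z_5$-invariant. The action of $\Z_5$ on $(\xi,\nu)$ fixes only the origin, which is thus a critical point of $\Psi_b$. The matrix $T$ has no term linear in $\xi$, and $\sum\rho_k^2=\frac52|\xi|^2$, so
\[
\Psi_0=2+\tfrac52|\xi|^2+\tfrac12\|\nu\|^2+\text{terms of higher order}.
\]
Hence, for small $b$, the Hessian of $\Psi_b$ is positive definite on a fixed ball. Since $\hat h\geq0=\hat h(0)$, the origin is the only minimiser in that ball, and it is non-degenerate. This proves $(*)$.

\subsection*{$N=10$}
Write $h=\tanh\sigma$, and let the eight vortices of the antiprism be at $\rho_k=(-1)^k\sigma$, $\theta_k=k\pi/4$. We use the slice on which $\sum(\theta_k-k\pi/4)=0$ and the other two vortices are at $(\eta,\pm\sqrt{1-\|\eta\|^2})$, $\eta\in\R^2$. Put
\[
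\eps:=\frac{\beta_1-i\beta_2}{2\cosh\sigma},\qquad \Delta:=T_{33}-T_{11}=12h^2-2\approx0.12168 .
\]
The invariants of $\Gamma=D_{4d}$ are generated by $\|\beta\|^2$, $\beta_3^2$, $\beta_3\re\eps^4$ and $\re\eps^8$. Hence
\begin{equation}\label{eq:W10}
W=w(\|\beta\|)+\tfrac92\Delta\beta_3^2+2w_5\,\beta_3\re\eps^4+2w_8\re\eps^8+O\big(\beta_3^2\|\beta\|^2+|\beta_3|\,\|\beta\|^6+\|\beta\|^{10}\big).
\end{equation}
In Appendix \ref{app} we find $w_5/72\approx-5.938$ and $w_8/72\approx236.9$.

Since $\Delta>0$, the minimisers on $\|\beta\|=b$ lie near the equator. There $W$ is strictly convex in $\beta_3$ at fixed longitude $\varphi$. Its minimum is attained at some $\beta_3=O(b^4)$, is analytic in $(b,\varphi)$, and equals
\[
\tilde w(b)+2\Big(\frac b{2\cosh\sigma}\Big)^8\Big(w_8-\frac{w_5^2}{18\Delta}\Big)\cos8\varphi+O(b^{10}).
\]
Now $w_5^2/(18\Delta)\approx72\cdot1159$, so the coefficient of $\cos8\varphi$ is negative. There are thus eight minimisers, all non-degenerate. By the reflection symmetries they lie exactly at $\varphi\in\frac\pi4\Z$. They form one $\Gamma$-orbit, and the stabiliser of each is generated by a reflection. This proves $(*)$.

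\subsection*{$N=12$}
Here $\Gamma$ is the full icosahedral group, whose basic invariants are $\|\beta\|^2$, $S_6$ and one of degree 10. So \eqref{eq:lead} holds with $k=6$ and $W^*=\gamma S_6$. We first locate the minimisers of $S_6$, and then show that $\gamma>0$.

The Jacobian of the basic invariants vanishes only on the mirrors, so the critical points of $S_6|_{S^2}$ lie on mirrors. On a mirror circle, $S_6$ is a non-constant trigonometric polynomial of degree 6. Its critical points are therefore just the twelve points of that circle which lie on rotation axes. The values of $\frac12S_6$ on the 5-fold, 2-fold and 3-fold axes are $\frac{26}{25}$, $\frac45$ and $\frac{34}{45}$, so the minimisers lie on the 3-fold axes. There the Hessian is scalar by symmetry. It is non-zero, because $\frac12S_6-\frac67$ is a spherical harmonic which does not vanish at these points.

For $l=2,3$, consider the map $Y\mapsto\nabla Y:=(\nabla Y(a_j))_j$ from spherical harmonics of degree $l$ to $T_aM$. A $\Gamma$-equivariant linear map between these spaces is determined by its component at $a_1$. The representation $T_{a_1}S^2$ of the stabiliser of $a_1$ occurs exactly once in the harmonics of degree $l$. So such a map is unique up to a factor, and $\nabla Y$ is an eigenvector of $d^2H(a)$ with an eigenvalue $\lambda_l$ independent of $Y$. Since $\sum_jY(ga_j)=0$ for all rotations $g$, it is orthogonal to $SO(3).a$. Thus $\lambda_l>0$ by (K1).

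Let $p$ run over unit vectors of the six 5-fold axes and $m$ over those of the fifteen 2-fold axes. The latter are the normals to the planes spanned by two of the former. For $\det A=1$ and $x_j=Aa_j/\|Aa_j\|$, grouping antipodal vortices gives
\begin{equation}\label{eq:lin}
H(x)=\text{const}+10\sum_p\ln\|Ap\|^2-2\sum_m\ln\|A^{-T}m\|^2 .
\end{equation}
Take $A=e^{\eps Z}$ with $Z$ symmetric and traceless. Let $V$ be the mean of $\|Zq\|^2-(q\cdot Zq)^2$ over $q\in S^2$, which is also its mean over any $\Gamma$-orbit. The term of order $\eps^2$ in \eqref{eq:lin} is $(60-30)\,2V\eps^2$, and it must equal $\frac12\lambda_2\cdot12V\eps^2$. Hence $\lambda_2=10$.

To find $\gamma$ we may take $\beta$ complex with $\beta\cdot\beta=0$, extending all products bilinearly. The isotropic terms then vanish, and the powers of $\beta\cdot q$ are harmonic. Let $\beta_j^\perp=\beta-(\beta\cdot a_j)a_j$, so that $\beta_j^\perp\cdot\beta_j^\perp=-(\beta\cdot a_j)^2$. The vectors
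\[
g_2=\kappa\big((\beta\cdot a_j)\beta_j^\perp\big)_j,\qquad g_3=-2\kappa\big((\beta\cdot a_j)^2\beta_j^\perp\big)_j
\]
are eigenvectors with eigenvalues $\lambda_2$ and $\lambda_3$. Let $\hat x$ be the configuration given by $A=I+\eps\beta\beta^T$ with $\eps=-\kappa/\lambda_2=-\frac{11}{10}$. Then $\hat x=a-L^{-1}g_2+O(\|\beta\|^4)$. So the gradient of $F$ at $\hat x$ is $g_3+O(\|\beta\|^4)$, and $x(\beta)-\hat x=-g_3/\lambda_3+O(\|\beta\|^4)$. Consequently, up to $O(\|\beta\|^7)$,
\[
W=F(\hat x,\beta)-H(a)-\frac{\langle g_3,g_3\rangle}{2\lambda_3}=F(\hat x,\beta)-H(a)+\frac{2\kappa^2}{\lambda_3}S_6 .
\]
For this $A$ we have
\[
\|Ap\|^2=1+2\eps(\beta\cdot p)^2,\qquad \|A^{-T}m\|^2=1-2\eps(\beta\cdot m)^2,\qquad \beta\cdot Ap=\beta\cdot p .
\]
The invariant $\sum_m(\beta\cdot m)^6$ takes the values $2$ and $\frac{35}{16}$ on the 5-fold and 2-fold axes. It therefore equals $-\frac{25}{32}\cdot\frac12S_6$ modulo $\|\beta\|^6$. Using \eqref{eq:lin} and $U(y)+U(-y)=y^2+\frac32y^4+\frac53y^6+\dots$, the part of degree 6 of $F(\hat x,\beta)$ is
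\[
\Big[\frac83\eps^3\Big(10-\frac{25}{16}\Big)+11\Big(4\eps^2-6\eps+\frac53\Big)\Big]\frac{S_6}2 .
\]
The bracket is $114.2\ldots>0$. Hence $\gamma>0$, and the proof of Theorem \ref{th:main} is complete.

\section{Minimising RE for larger momentum}\label{s:large}

\subsection{Four vortices}

\begin{theorem}\label{th:four}
Let $N=4$ and $R=\sqrt{1+3\mu^2/2}$. The equation $(4-\mu)^6(2+\mu)^3=16(1+R)(5-R)^5$ has exactly one root $\mu_*\approx1.756$ in $(0,4/\sqrt3)$. Up to equivalence, the minimisers at momentum $\mu\in(0,4)$ are:
\begin{enumerate}
\item[(i)] for $\mu\leq\mu_*$, the North pole and an equilateral triangle at height $(\mu-1)/3$;
\item[(ii)] for $\mu_*\leq\mu<4/\sqrt3$, two staggered pairs whose heights satisfy $z_1+z_2=\mu/2$ and $z_1z_2=(R-2)/3$;
\item[(iii)] for $\mu\geq4/\sqrt3$, a square at height $\mu/4$.
\end{enumerate}
All of them are orbitally stable.
\end{theorem}

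The proof uses equations in the mutual distances of the kind introduced by Dziobek; see \cite{Alb,HRS} for their use in the plane.

\begin{proof}
Let $s_{jk}=\|v_j-v_k\|^2$ and $\Pi=\prod s_{jk}=e^{-H}$. The condition $\|\Phi\|=\mu$ reads $\sum s_{jk}=16-\mu^2$. For positive $s=(s_{jk})$ with this sum, let $G(s)$ be the symmetric matrix with unit diagonal and off-diagonal entries $1-s_{jk}/2$. It is the Gram matrix of a configuration if and only if it is positive semi-definite and singular.

The concave function $\ln\Pi$ is largest at the point $s^0$ with equal entries, and $G(s^0)$ is positive definite. If $G(s)$ is not positive definite, the segment from $s$ to $s^0$ meets the boundary of the positive definite cone, at a point where $\Pi$ is at least $\Pi(s)$. So a minimiser of $H$ maximises $\Pi$ among all $s$ for which $G(s)$ is not positive definite.

Fix a minimiser and a vector $A\neq0$ with $GA=0$. The minimiser maximises $\ln\Pi$ subject to the given sum and to the linear inequality $A^TG(s)A\leq0$. Hence $1/s_{jk}=\lambda-\theta A_jA_k$, where $\theta>0$ because $s\neq s^0$. Multiplying by $s_{jk}$ and summing gives $6=\lambda(16-\mu^2)-\theta(\sum A_k)^2$, so $\lambda>0$. After rescaling $A$, these equations and $GA=0$ become
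\begin{equation}\label{eq:dz}
\lambda s_{jk}=\frac1{1-A_jA_k},\qquad \sum_{k\neq j}\frac{A_k}{1-A_jA_k}=2\lambda\sum_kA_k\quad(j=1,\dots,4).
\end{equation}

\emph{The $A_j$ are not all distinct.} In terms of their elementary symmetric functions $\sigma_i$,
\[
D:=\prod_{j<k}(1-A_jA_k)=(1-\sigma_4)^2(1+\sigma_4-\sigma_2)+(\sigma_1-\sigma_3)(\sigma_3-\sigma_1\sigma_4).
\]
By \eqref{eq:dz}, $dD$ is a multiple of $d\sigma_1$. If the $A_j$ were distinct, the $\sigma_i$ would be local coordinates, so $\partial D/\partial\sigma_2=\partial D/\partial\sigma_3=0$. This gives $\sigma_4=1$ and $\sigma_3=\sigma_1$, whence $D=0$, a contradiction.

\emph{They do not take exactly three values.} Suppose that $A_1=A_2$, $A_3$ and $A_4$ are distinct. For $A_j\neq A_l$, subtracting two of the equations \eqref{eq:dz} gives
\[
\sum_{k\neq j,l}\frac{A_k^2}{(1-A_jA_k)(1-A_lA_k)}=\frac1{1-A_jA_l}.
\]
The pair $(3,4)$ gives $2A_1^2(1-A_3A_4)=(1-A_1A_3)(1-A_1A_4)$. The pairs $(1,3)$ and $(1,4)$ then give
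\[
\frac{A_1A_3}{1-A_1A_3}=-\frac{A_1A_4}{1-A_1A_4}=:t\neq0,\qquad q:=t^2=\frac{1-2A_1^2}{2-2A_1^2}<\frac12 .
\]
So the six numbers $\lambda s_{jk}$ are $2(1-q)$, $1-2q$ and $1\pm t$, the last two twice each. From \eqref{eq:dz} and $\lambda(16-\mu^2)=7-4q$ we get
\[
\lambda=\frac{(1-q)(1-2q)}{2(1-4q)},\qquad \mu^2=\frac{2(1+8q)}{(1-q)(1-2q)},\qquad \Pi=\frac{128(1-4q)^6}{(1-q)^3(1-2q)^5},
\]
where $0<q<\frac14$ since $\lambda>0$. We compare this family with the configuration in (i), for which
\[
\Pi_1(\mu)=\tfrac8{729}(4-\mu)^6(2+\mu)^3 .
\]
As $q$ increases to $\frac14$, the momentum increases to 4 and $\Pi_1/\Pi\to1$. Moreover $d\ln\Pi/d(\mu^2)=-\lambda$, so
\[
(16-\mu^2)\frac{d}{d(\mu^2)}\ln\frac{\Pi_1}\Pi=\frac52-4q-\frac9{2+\mu}.
\]
The right side is negative if and only if $\mu(5-8q)<8+16q$. This holds because
\[
(8+16q)^2-\mu^2(5-8q)^2=\frac{2(1-4q)^3(7-4q)}{(1-q)(1-2q)}>0 .
\]
Hence $\Pi_1>\Pi$, which contradicts minimality.

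\emph{The remaining cases.} As $s\neq s^0$, the $A_j$ take exactly two values. If three of them coincide, the configuration is an equilateral triangle with the fourth vortex on its axis. Then $\Pi=\Pi_1(\mu)$ if that vortex is at the North pole. If it is at the South pole, then $\mu<2$ and $\Pi=\Pi_1(-\mu)$. The latter is smaller, since $\ln\Pi_1(\mu)-\ln\Pi_1(-\mu)$ has derivative $36\mu^2/((16-\mu^2)(4-\mu^2))$.

Otherwise the $A_j$ coincide in pairs, and the four distances between the pairs are equal. The configuration then consists of two staggered pairs, with heights satisfying $z_1+z_2=\mu/2$. For $p=z_1z_2\leq\mu^2/16$ we have
\[
\Pi=256\big((1+p)^2-\mu^2/4\big)(1-p)^4,
\]
which is strictly log-concave in $p$. The maximum $\Pi_2(\mu)$ is attained at the configuration in (ii) if $\mu<4/\sqrt3$, and at the one in (iii) otherwise. Its values are $\frac{128}{729}(1+R)(5-R)^5$ and $2^{-16}(16-\mu^2)^6$ respectively.

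Finally, $\ln(\Pi_1/\Pi_2)$ vanishes at $\mu=0$. On $(0,4/\sqrt3)$ its derivative is
\[
9\mu\Big(\frac1{(1+R)(5-R)}-\frac1{(4-\mu)(2+\mu)}\Big),
\]
which has the sign of $16-12\mu-\mu^2$. On $(4/\sqrt3,4)$ the derivative is $-3\mu/((2+\mu)(4+\mu))$. So this function first increases and then decreases. It is negative at $\mu=2$, and therefore has exactly one positive zero $\mu_*<2$. The minimisers form finitely many $SO(2)$-orbits, so they are stable by section \ref{ss:RE}.
\end{proof}

\subsection{Minimising RE near total collision}
Consider the planar problem of minimising $-\sum_{j<k}\ln|\zeta_j-\zeta_k|^2$ subject to $\sum|\zeta_j|^2=N$. By \cite[Theorem 1.1]{JXY}, which incorporates earlier results of Lin and Wang for $N=4,5$, its only minimiser up to rotation and relabelling is the regular $N$-gon for $N\leq5$, and the regular $(N-1)$-gon with its centre for $6\leq N\leq9$. That the latter beats the hexagon is an old observation of Chalk (see \cite{JXY}). These minima are non-degenerate modulo rotations \cite{CS}.

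\begin{theorem}\label{th:collision}
Let $4\leq N\leq9$ and let $\mu<N$ be sufficiently close to $N$. The minimiser at momentum $\mu$ is unique up to equivalence. It is a single ring for $N=4,5$, and a ring of $N-1$ vortices with one at the North pole for $6\leq N\leq9$.
\end{theorem}
\begin{proof}
Put $\delta^2=2(N-\mu)/N$ and write
\[
v_j=\Big(\delta\zeta_j\sqrt{1-\delta^2|\zeta_j|^2/4},\ 1-\delta^2|\zeta_j|^2/2\Big)\in\mathbb C\times\R .
\]
The condition $\Phi_3=\mu$ becomes $\sum|\zeta_j|^2=N$. Up to a constant, $H$ differs from the planar energy by $O(\delta^2)$, uniformly on this set and smoothly away from collisions. So the minimisers of $H$ on $\{\Phi_3=\mu\}$ converge to planar minimisers as $\delta\to0$. By non-degeneracy, each planar minimising orbit has a fixed neighbourhood containing exactly one critical orbit. By symmetry the planar minimiser is itself critical for every $\delta$, so it is the minimiser. Its momentum is $\mu e_3$.
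\end{proof}

\appendix
\section{The coefficients for $N=10$}\label{app}

We compute $w_5$ and $w_8$ in \eqref{eq:W10}. Every number below is an explicit algebraic expression in $h=\tanh\sigma\approx0.420484$, and decimals are rounded. The proof uses only the inequality $w_8<w_5^2/(18\Delta)$, which holds by a factor of almost five. Put $s=1-h^2$ and $\zeta=e^{i\pi/4}$, and write $[\eps^l]$ for the coefficient of $\eps^l$.

\subsection*{Form of the solution}
Treat $\eps$, $\bar\eps$ and $\beta_3$ as independent complex variables and set $\bar\eps=\beta_3=0$. Then $w_8=[\eps^8]W$ and $w_5=[\eps^4]\,\partial W/\partial\beta_3$. Equivariance of $x(\beta)$ under the rotary reflection of order 8 gives
\[
\rho_k=(-1)^k\big(\sigma+r(\zeta^k\eps)\big),\qquad i\theta_k=ik\pi/4+f(\zeta^k\eps),
\]
for two series $r=\sum_{l\geq2}r_l\eps^l$ and $f=\sum_{l\geq2}f_l\eps^l$. It also shows that $\eta$ contains only powers $\eps^{8j\pm1}$, so $\eta=O(\eps^7)$, and that the Lagrange multiplier of the constraint on $\sum\theta_k$ is $O(\eps^8)$.

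Since $x(\beta)$ is a critical point, truncating it at order 4 changes $F$ by $O(\eps^{10})$. We therefore take $\eta=0$ and $r,f$ of degree 4. For the same reason, $[\eps^8]F$ is stationary with respect to $(f_4,r_4)$ at their true values.

Let $A=f-r$ and $C=f+r$. The numbers $\ell_k:=i\theta_k-\rho_k$ equal $ik\pi/4-\sigma+A(\zeta^k\eps)$ for even $k$, and $ik\pi/4+\sigma+C(\zeta^k\eps)$ for odd $k$. Define
\begin{gather*}
G(\eps)=-\sum_{j<k}\ln\sinh\frac{\ell_j-\ell_k}2,\qquad u=f-\Lambda,\\
\Lambda=\ln\frac{\cosh(\sigma+r)}{\cosh\sigma}=hr+\frac s2r^2-\frac{hs}3r^3+\frac{s(3h^2-1)}{12}r^4+\dots
\end{gather*}
Then $\beta\cdot x_0=\eps e^u$. Factorising the pair terms in \eqref{eq:merc} gives
\begin{equation}\label{eq:F10}
F=\text{const}+G(\eps)+G(\zeta\eps)+9\sum_{k=0}^7E(\zeta^k\eps),\qquad E:=\Lambda+U(\eps e^u).
\end{equation}

\subsection*{Orders two and three}
The second derivative of $-\ln\sinh(z/2)$ is $\psi(z)=1/(4\sinh^2(z/2))$. Expanding $\psi$ in powers of $e^{-z}$ gives, for $0\leq l\leq3$,
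\[
K_l:=\sum_{k\text{ odd}}\zeta^{lk}\psi\Big(2\sigma+\frac{ik\pi}4\Big)=-\frac d{d\sigma}\,\frac{e^{(4-2l)\sigma}}{\cosh4\sigma},\qquad J_l:=-\frac12\frac{dK_l}{d\sigma}.
\]
Numerically,
\begin{align*}
(K_0,\dots,K_3)&\approx(-0.419664,\ 1.416684,\ 1.225781,\ 0.764373),\\
(J_0,\dots,J_3)&\approx(-1.58816,\ 0.59755,\ 2.04753,\ 2.09979).
\end{align*}
We have $yU'(y)=\eps^2-2\eps^3+O(\eps^4)$ at $y=\eps e^u$. Put $y_2=1$ and $y_3=-2$. At order $l=2,3$, stationarity of $F$ with respect to $i\theta_0\mp\rho_0$ reads
\begin{align*}
\big(K_0-\tfrac12l(4-l)\big)A_l-K_lC_l&=\tfrac92\big(sr_l-(1+h)y_l\big),\\
\big(K_0-\tfrac12l(4-l)\big)C_l+K_{4-l}A_l&=-\tfrac92\big(sr_l+(1-h)y_l\big),
\end{align*}
where $r_l=(C_l-A_l)/2$. The solutions are
\[
A_2\approx2.73930,\quad C_2\approx1.57171,\quad A_3\approx-11.26416,\quad C_3\approx-4.59545 .
\]
Hence $r_2\approx-0.58379$, $r_3\approx3.33435$, $u_2\approx2.40098$ and $u_3\approx-9.33185$. Since $\partial W/\partial\beta_3=9\sum_jU'(\beta\cdot x_j)\,e_3\cdot x_j$, we obtain
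\[
\frac{w_5}{72}=[\eps^4]\,U'(\eps e^u)\tanh(\sigma+r)=h(u_3-4u_2-4)+s(r_3-2r_2)\approx-5.938 .
\]

\subsection*{Order eight}
The remaining coefficients of $u$ that we need are
\[
u_4=f_4-hr_4-\tfrac s2r_2^2,\qquad u_5=-sr_2r_3,\qquad u_6=-sr_2r_4-\tfrac s2r_3^2+\tfrac{hs}3r_2^3 .
\]
Expanding $\Lambda$ and $U(\eps e^u)$ gives
\begin{align*}
[\eps^8]E={}&\tfrac s2r_4^2-hs(r_2^2r_4+r_2r_3^2)+\tfrac{s(3h^2-1)}{12}r_2^4+\tfrac78+5u_2-4u_3+3u_4+6u_2^2\\
&-2u_5-6u_2u_3+u_6+2u_2u_4+u_3^2+\tfrac23u_2^3\\
\approx{}&308.88+7.802f_4-2.918r_4+0.4116r_4^2 .
\end{align*}
Write $[\eps^8]G=G_{\rm even}+G_{\rm odd}$, where $G_{\rm odd}$ collects the terms containing $A_3$ or $C_3$. When $A_3=C_3=0$ we have $\ell_{k+4}=\ell_k+i\pi$, and $G$ equals a constant plus
\[
-2\ln\cosh X-2\ln\cos Y-2\ln\big(\cosh^2Z+\sinh^2X-\sin^2Y+2\sinh Z\sinh X\sin Y\big),
\]
with $X=2A_2\eps^2$, $Y=2C_2\eps^2$ and $Z=4\sigma-4f_4\eps^4$. Its coefficient of $\eps^8$ is
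\[
G_{\rm even}\approx186.20-102.50f_4-3.357f_4^2 .
\]
The terms of $G_{\rm odd}$ come from the cubic Taylor term of $G$. They are linear in $(A_2,C_2)$ and quadratic in $(A_3,C_3)$. Summing first over the pairs within a square and then over the pairs between the squares,
\begin{align*}
G_{\rm odd}={}&-4(A_2A_3^2+C_2C_3^2)+2J_0(A_2A_3^2-C_2C_3^2)\\
&-2J_2(C_2A_3^2+A_2C_3^2)-4A_3C_3(J_3A_2+J_1C_2)\approx-4960.5 .
\end{align*}
By \eqref{eq:F10}, $w_8/72$ is the stationary value of
\[
[\eps^8]E+\tfrac1{36}[\eps^8]G\approx176.26+4.955f_4-0.09326f_4^2-2.918r_4+0.4116r_4^2 .
\]
Therefore $w_8/72\approx176.26+65.81-5.17=236.9$.

\end{document}
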